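\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D^{(k,l)}_{\alpha,\beta;\varepsilon}}
\newcommand{\e}{\varepsilon}
\newcommand{\pz}{\partial_z}

\begin{document}
\title[Bispectrality of Darboux transformations from Jacobi operators]
{A short proof of bispectrality for Darboux transformations from Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"unbaum and Yakimov proved that certain Darboux transformations of the
biinfinite Jacobi operator $L_0$ are bispectral. We give a short,
self-contained proof that treats all cases of their theorem together. For
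the factorization $q(L_0)=QP$ defining the transformation, we place the
intended eigenvalue $\theta$ between the factors. Averaging over a
reflection shows that $Q\theta P$ acts on the Jacobi functions as a
differential operator $G$. The dual operator is then $G\circ q(z)^{-1}$.
\end{abstract}
\maketitle

\section{Introduction}

In the discrete--continuous version of the bispectral problem of Duistermaat
and Gr\"unbaum \cite{DG}, one looks for functions $\Psi(n,z)$, $n\in\Z$,
satisfying two equations
\begin{equation}\label{bisp}
L\Psi=z\Psi,\qquad B\Psi=\theta\Psi .
\end{equation}
Here $L$ is a three term difference operator in $n$, $B$ is a differential
operator in $z$, and $\theta$ is a nonconstant function of $n$. The operator
$L$ is then called \emph{bispectral}.

The polynomial form of the question is due to Krall \cite{K1}. Gr\"unbaum and
Haine \cite{GH} showed that the biinfinite solutions with $B$ of order two
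come from the classical polynomials by a shift $n\mapsto n+\e$. Solutions of
higher order are produced by Darboux transformations. The Laguerre case was
worked out in \cite{GHH}. The Jacobi case, after the special cases in
\cite{KK,Zh}, was treated by Gr\"unbaum and Yakimov \cite{GY}. Our purpose is
to give a simpler proof of their theorem, which we now recall.

Fix $\alpha,\beta,\e\in\C$ with
\begin{equation}\label{cond}
\e,\quad \e+\alpha,\quad \e+\beta,\quad \e+\alpha+\beta,\quad
2\e+\alpha+\beta\ \notin\ \Z ,
\end{equation}
and put $x=n+\e+(\alpha+\beta+1)/2$. The Jacobi operator $L_0$ and a second
order differential operator $H$ have a common hypergeometric eigenfunction
$p(n,z)$:
\begin{equation}\label{seed}
L_0\,p=z\,p,\qquad Hp=x^2p .
\end{equation}
The set $\D$ consists of the operators $L$ with $LP=PL_0$, where the kernel
of the difference operator $P$ is spanned by two Jordan chains of $L_0$, of
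lengths $k$ and $l$ and with eigenvalues $1$ and $-1$. Sections 2 and 3
contain the full definitions. The function $\Psi=Pp$ obviously satisfies the
first equation in \eqref{bisp}.

\begin{theorem}[Gr\"unbaum--Yakimov]\label{main}
Assume \eqref{cond} and one of the following:
\begin{enumerate}
\item $\alpha\in\Z$, $k\le|\alpha|$ and $l=0$;
\item $\beta\in\Z$, $l\le|\beta|$ and $k=0$;
\item $\alpha,\beta\in\Z$, $k\le|\alpha|$ and $l\le|\beta|$.
\end{enumerate}
Then every $L\in\D$ is bispectral. More precisely, there are a nonconstant
polynomial $\theta(x)$ and a differential operator $B$ with rational
coefficients such that $\Psi=Pp$ satisfies \eqref{bisp}.
\end{theorem}

The proof in \cite{GY} relies on a theorem of Bakalov, Horozov and Yakimov
\cite{BHY}. For $q(z)=(z-1)^k(z+1)^l$ one has $q(L_0)=QP$, and that theorem
requires each of $P$ and $Q$ to be, up to a function, a difference operator
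which acts on $p$ as a differential operator. Such quotients are
characterized in \cite{GY} by means of the reflection $x\mapsto-x$. To make
$P$ invariant one first reduces to even $k+l$, using Darboux maps that shift
the parameters, and then recenters $P$ and corrects the sign of a
determinant. Haine and Iliev \cite{HI} carried this method over to
Askey--Wilson functions.

Two other proofs are known in the polynomial setting $\e=0$. Iliev \cite{I}
uses a discrete form of a lemma of Reach \cite{R} and evaluates sums of
Casorati determinants, separately for even and odd $k$. He gives the details
for one endpoint and indicates the changes needed for two. Dur\'an and de la
Iglesia \cite{DI} use their $\mathcal D$-operators. Both proofs give more
information on the eigenvalues and the order of $B$ than Theorem \ref{main}
does, and we do not recover it. Recently Castillo and Shapiro \cite{CS}
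classified the polynomial solutions of \eqref{bisp}. They verify the
factorization of \cite{BHY} for the transformations on their list.

We work with the single operator
\[
X=Q\,\theta\,P
\]
instead of the two factors. It is invariant under the reflection as soon as
$\theta(k+l-x)=\theta(x)$, whatever the parity of $k+l$ and the normalization
of $P$. If in addition $\theta$ clears finitely many denominators, averaging
over the reflection writes $X$ as a noncommutative polynomial in $L_0$ and
$x^2$. Hence $Xp=Gp$ for a differential operator $G$, and one checks directly
that $B=G\circ q(z)^{-1}$. There is no distinction of cases, no summation,
and no appeal to a general theorem on bispectrality. The only results we
quote are Gauss' hypergeometric equation and Euler's transformation.

The reflection, and the observation that it is the reason for the
integrality conditions, belong to \cite{GY}. So do the formulas of Sections 2
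and 3, which we rederive. Proposition \ref{crit} is a variant of the theorem
of \cite{BHY} with a hypothesis on one operator instead of two. Its proof
uses the vanishing of iterated commutators, an idea from \cite{DG}.

We use the following notation. The shift $T$ is given by $(Tf)(n)=f(n+1)$,
and $\Delta$ is the algebra of finite sums $\sum c_j(x)T^j$ with
$c_j\in\C(x)$ and $Tc(x)=c(x+1)T$. The \emph{support} of a nonzero operator
is the smallest interval containing all $j$ with $c_j\ne0$. Supports add
under multiplication, so $\Delta$ has no zero divisors. An operator
\emph{has no poles} if its coefficients are finite for all $n\in\Z$, in which
case it acts on sequences. For any $S\in\Delta$ and any sequence $f$, the
value $(Sf)(n)$ is defined for large $n$. Finally,
$(a)_n=\Gamma(a+n)/\Gamma(a)$ is the Pochhammer symbol.

\section{The biinfinite Jacobi operator}

We first describe the Jordan chains of $L_0$ at $\pm1$, all by one
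computation. We then deduce \eqref{seed} and record two consequences of it.

\subsection{Four Jordan chains}
Put
\[
s=\frac{\alpha+\beta}2,\qquad d=\frac{\alpha-\beta}2,\qquad
y=x+\frac12=n+\e+s+1 .
\]
Condition \eqref{cond} says that none of $y\pm s$, $y\pm d$, $2x$ is an
integer. The reflection $x\mapsto-x$ sends $y$ to $1-y$. In these variables
the operator $L_{\alpha,\beta;\e}$ of \cite{GY} is
\begin{equation}\label{L0}
L_0=\frac{y^2-s^2}{2xy}\,T-\frac{sd}{y(y-1)}
+\frac{(y-1)^2-d^2}{2x(y-1)}\,T^{-1}.
\end{equation}
For each column $(u,v,\omega)$ of the table
\[
\begin{array}{c|cccc}
\chi&\varphi_+&\psi_+&\varphi_-&\psi_-\\ \hline
u&s&-s&s&-s\\
v&d&-d&-d&d\\
\omega&1&1&-1&-1\\ \hline
u+v&\alpha&-\alpha&\beta&-\beta
\end{array}
\]
define a nowhere vanishing sequence $g$ and even polynomials $e_i(x)$ by
\[
g(n)=\omega^n\,\frac{(\e+s+1+v)_n}{(\e+s+1-u)_n},\qquad
e_i(x)=(u+y)_i\,(u+1-y)_i .
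\]
Whenever $(u+v+1)_i\ne0$, set
\begin{equation}\label{chi}
\chi^{(i)}(n)=\frac{g(n)\,e_i(x)}{(-2\omega)^i\,i!\,(u+v+1)_i},
\qquad \chi^{(-1)}=0 .
\end{equation}
These are the sequences $\varphi_\pm^{(i)}$, $\psi_\pm^{(i)}$ of
\cite[Sect.~3.2]{GY}. If $u+v$ is an integer, they are defined at least for
$i<|u+v|$. Since $g^{-1}Tg=\omega\frac{y+v}{y-u}\,T$, conjugation by $g$ is
an automorphism of $\Delta$.

\begin{lemma}\label{chains}
For each column, with $a(x)=(y+u)(y+v)/(2xy)$, we have
\begin{equation}\label{gauge}
g^{-1}L_0\,g=\omega\bigl(1+a(x)(T-1)+a(-x)(T^{-1}-1)\bigr)
\end{equation}
and $(L_0-\omega)\chi^{(i)}=\chi^{(i-1)}$.
\end{lemma}

\begin{proof}
The coefficients of $T^{\pm1}$ in \eqref{gauge} are read off from \eqref{L0},
using $u^2=s^2$ and $v^2=d^2$. The remaining coefficients agree because
$a(x)+a(-x)=1+uv/(y(y-1))$ and $\omega uv=sd$.

For $i\ge1$ we have
$e_i(x+1)-e_i(x)=-2iy\,(u+y+1)_{i-1}(u+1-y)_{i-1}$, and so
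\[
a(x)(T-1)e_i=-i\,\frac{(x+v+\frac12)(x+u+i-\frac12)}{x}\;e_{i-1}.
\]
Adding the same identity with $x$ replaced by $-x$ gives
\begin{equation}\label{lower}
(L_0-\omega)(ge_i)=-2\omega\, i\,(u+v+i)\,ge_{i-1}.
\end{equation}
Also $(L_0-\omega)g=0$ by \eqref{gauge}. The claim now follows from
\eqref{chi}.
\end{proof}

The next lemma is where the integrality of $\alpha$ and $\beta$ enters.

\begin{lemma}\label{ratio}
If $\alpha\in\Z$, then $\psi_+^{(0)}/\varphi_+^{(0)}$ is an even rational
function of $x$. If $\beta\in\Z$, the same holds for
$\psi_-^{(0)}/\varphi_-^{(0)}$.
\end{lemma}

\begin{proof}
The two columns concerned are $(u,v,\omega)$ and $(-u,-v,\omega)$. Order them
so that the integer $r=u+v$ is nonnegative. Up to a nonzero constant, the
ratio of their sequences $g$ is
\[
\frac{\Gamma(y+v)\,\Gamma(y+u)}{\Gamma(y-u)\,\Gamma(y-v)}
=\prod_{j=0}^{r-1}(y-u+j)(y+u-1-j)
=\prod_{j=0}^{r-1}\bigl(x^2-(u-j-\tfrac12)^2\bigr).\qedhere
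\]
\end{proof}

\subsection{The function $p(n,z)$}
Let $|z|<1$ and $t=(1-z)/2$, and let $F$ be Gauss' hypergeometric function.
Up to a nonzero constant, the function $p^{\alpha,\beta}_\e$ of \cite{GY} is
\[
p(n,z)=
\begin{cases}
\varphi_+^{(0)}(n)\,F(s+\frac12-x,\,s+\frac12+x;\,1+\alpha;\,t),
&\alpha\notin\Z_{<0},\\[3pt]
\psi_+^{(0)}(n)\,t^{-\alpha}F(\frac12-d-x,\,\frac12-d+x;\,1-\alpha;\,t),
&\alpha\in\Z_{<0}.
\end{cases}
\]
These are the two standard solutions at $t=0$ of the hypergeometric equation
$Hp=x^2p$, where
\[
H=(z^2-1)\pz^2+\bigl(\alpha-\beta+(\alpha+\beta+2)z\bigr)\pz+(s+\tfrac12)^2 .
\]
In the first case $p=\sum_i\varphi_+^{(i)}(n)(z-1)^i$. In the second case,
Euler's transformation $F(a,b;c;t)=(1-t)^{c-a-b}F(c-a,c-b;c;t)$ gives
$p=t^{-\alpha}(1-t)^{-\beta}\sum_i\psi_+^{(i)}(n)(z-1)^i$. In both cases
Lemma \ref{chains} yields $L_0p=zp$. This proves \eqref{seed}.

Let $\A\subset\Delta$ be the $\C$-algebra generated by $L_0$ and $x^2$. Its
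elements have no poles. We need two facts about it.
\begin{itemize}
\item[(A1)] \emph{For each $S\in\A$ there is a differential operator $G$ with
polynomial coefficients such that $Sp=Gp$.} Operators in $n$ commute with
operators in $z$, so a word in $L_0,x^2$ acts on $p$ as the reversed word in
$z,H$.
\item[(A2)] \emph{If $S\in\A$ and $Sp=0$, then $S=0$.} The functions
$p(n,\cdot)$ are nonzero eigenfunctions of $H$. Their eigenvalues $x^2$ are
distinct because $2x\notin\Z$, so they are linearly independent.
\end{itemize}

\section{The Darboux transformations}

In this section we define the operators $P$ and $L$ and obtain the
factorization $q(L_0)=QP$. From now on the hypotheses of Theorem \ref{main}
are in force, and $m=k+l$.

For complex parameters $A_r,B_r,C_r,D_r$ put
\begin{align*}
f^{(i)}&=\sum_{r=0}^i\bigl(A_r\varphi_+^{(i-r)}+B_r\psi_+^{(i-r)}\bigr),
&&0\le i<k,\\
f^{(k+i)}&=\sum_{r=0}^i\bigl(C_r\varphi_-^{(i-r)}+D_r\psi_-^{(i-r)}\bigr),
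&&0\le i<l .
\end{align*}
By Lemma \ref{chains}, the span of these $m$ sequences is preserved by $L_0$
and annihilated by $q(L_0)$, where $q(z)=(z-1)^k(z+1)^l$. By \eqref{chi} and
Lemma \ref{ratio},
\begin{equation}\label{even}
f^{(i)}(n)=g_i(n)\,h_i(x),\qquad h_i\in\C(x^2),
\end{equation}
with $g_i=\varphi_+^{(0)}$ for $i<k$ and $g_i=\varphi_-^{(0)}$ for $i\ge k$.

The parameters are \emph{admissible} if
\[
\tau(n)=\det\bigl(f^{(i)}(n-j)\bigr)_{0\le i<m,\ 1\le j\le m}\ne0
\qquad\text{for all }n\in\Z .
\]
In that case there is exactly one operator
\[
P=1+\pi_1(n)T^{-1}+\dots+\pi_m(n)T^{-m}
\]
annihilating all $f^{(i)}$, and $\pi_m(n)=\pm\tau(n+1)/\tau(n)$ never
vanishes.

\begin{lemma}\label{divide}
The operator $P$ belongs to $\Delta$ and has no poles. If $S\in\Delta$ and
$(Sf^{(i)})(n)=0$ for all $i$ and all large $n$, then $S=UP$ with
$U\in\Delta$. If moreover $S$ has no poles, neither has $U$.
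\end{lemma}

\begin{proof}
Divide the equation $Pf^{(i)}=0$ by $g_i(n)$. By \eqref{even} this gives a
linear system for the $\pi_j$ whose entries are rational in $x$ and have no
poles, and whose determinant never vanishes. Cramer's rule proves the first
claim.

The extreme coefficients of $P$ never vanish. We can therefore write
$S=UP+R$, with $R$ involving only $T^{-1},\dots,T^{-m}$, without creating
poles. For large $n$ we have $(Rf^{(i)})(n)=0$ for all $i$. Since
$\tau(n)\ne0$, the coefficients of $R$ vanish for large $n$, and so $R=0$.
\end{proof}

Applying the lemma to $PL_0$ and to $q(L_0)$, we obtain $L,Q\in\Delta$
without poles such that
\begin{equation}\label{factor}
LP=PL_0,\qquad q(L_0)=QP .
\end{equation}
The support of $L$ is $[-1,1]$. The set $\D$ consists of the operators $L$
obtained from all admissible parameters. For $\Psi=Pp$ we have
$L\Psi=PL_0p=z\Psi$.

\section{A criterion for bispectrality and a reflection}

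The first subsection reduces Theorem \ref{main} to finding $\theta$ with
$Q\theta P\in\A$. The second introduces the reflection that will produce such
a $\theta$.

\subsection{The criterion}

\begin{proposition}\label{crit}
Let $\theta(x)$ be a polynomial such that $X=Q\theta P$ belongs to $\A$, and
write $Xp=Gp$ as in \textup{(A1)}. Then $B=G\circ q(z)^{-1}$ satisfies
$B\Psi=\theta\Psi$.
\end{proposition}

\begin{proof}
Write $q=q(z)$ and $M=q(L_0)$, so that $Mp=qp$. Taking the commutator with
$q$ lowers the order of a differential operator. Hence
$\sum_{j=0}^N(-1)^j\binom Nj q^{N-j}Gq^j=0$ for $N$ larger than the order of
$G$, that is,
\[
q^NB=\sum_{j=1}^N(-1)^{j-1}\binom Nj\,q^{N-j}\,G\,q^{j-1}.
\]
Since $M^iXM^jp=q^jGq^ip$, it follows that $q^NBp=Yp$ for some $Y\in\A$. Then
\[
MYp=q^NB\,Mp=q^NB\,q\,p=q^NGp=XM^Np .
\]
By (A2) we have $MY=XM^N$, which reads $QPY=Q\theta PM^N$. Cancel $Q$ in
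$\Delta$ to get $PY=\theta PM^N$. Applying both sides to $p$ gives
$q^NB\Psi=q^N\theta\Psi$.
\end{proof}

\subsection{The reflection}

\begin{lemma}\label{span}
Every element of $\Delta$ is a finite sum $\sum_\nu c_\nu(x)S_\nu$ with
$c_\nu\in\C(x)$ and $S_\nu\in\A$.
\end{lemma}

\begin{proof}
Let $V$ be the set of such sums. The operator $L_0\,x^2-(x\mp1)^2L_0$ lies in
$V$. It is a function plus a nonzero rational multiple of $T^{\pm1}$, so
$T^{\pm1}\in V$. For $S\in\A$ we get
$T^{\pm1}c(x)S=c(x\pm1)T^{\pm1}S\in V$. Thus $V$ is a left ideal containing
$1$.
\end{proof}

Let $I$ be the automorphism of $\Delta$ given by $x\mapsto-x$,
$T\mapsto T^{-1}$. For any one of the four sequences $g$ of Sect.~2.1, define
an automorphism $\sigma$ of $\Delta$ by
\[
\sigma(S)=g\,I(g^{-1}Sg)\,g^{-1}.
\]
It sends $c(x)$ to $c(-x)$, and it fixes $L_0$ by \eqref{gauge}. Therefore
\begin{equation}\label{sigma}
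\sigma\Bigl(\sum_\nu c_\nu(x)S_\nu\Bigr)=\sum_\nu c_\nu(-x)S_\nu
\qquad(S_\nu\in\A).
\end{equation}
In view of Lemma \ref{span}, \emph{$\sigma$ does not depend on the choice of
$g$.} This is what allows us to treat the two endpoints together.

\begin{lemma}\label{reflectP}
We have $\sigma(P)=UP$, where $U=r(x)T^m$ for some nonzero $r\in\C(x)$.
\end{lemma}

\begin{proof}
Fix $i$ and compute $\sigma$ with $g=g_i$. By \eqref{even}, the operator
$g_i^{-1}Pg_i$ annihilates the rational function $h_i$. Since $h_i$ is even,
so does $I(g_i^{-1}Pg_i)$. Hence $(\sigma(P)f^{(i)})(n)=0$ for large $n$.
Lemma \ref{divide} gives $\sigma(P)=UP$. The supports of $P$ and $\sigma(P)$
are $[-m,0]$ and $[0,m]$, so $U$ has support $[m,m]$.
\end{proof}

\section{The dual differential operator}

We now prove the theorem, and then carry out the construction in an example.

\subsection{Proof of Theorem \ref{main}}
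Write $Q=\sum_jQ_j$, where $Q_j$ is the term containing $T^j$. By Lemma
\ref{span} there are finite expansions
\[
Q_jP=\sum_\nu c_{j\nu}(x)S_{j\nu},\qquad c_{j\nu}\in\C(x),\quad
S_{j\nu}\in\A .
\]
Let $w(x)$ be a common denominator of all the $c_{j\nu}(x-j)$. Choose any
nonconstant polynomial $\theta$ that is divisible by $w$ and satisfies
$\theta(m-x)=\theta(x)$, for instance
\[
\theta(x)=(2x-m)^2\,w(x)\,w(m-x).
\]
Since $Q_j\theta=\theta(x+j)Q_j$, we have
\begin{equation}\label{expand}
X=Q\theta P=\sum_{j,\nu}b_{j\nu}(x)S_{j\nu},\qquad
b_{j\nu}(x)=\theta(x+j)\,c_{j\nu}(x)\in\C[x].
\end{equation}

Next, $\sigma$ fixes $q(L_0)=QP$. With $U$ as in Lemma \ref{reflectP}, this
says $\sigma(Q)UP=QP$, so $\sigma(Q)U=Q$. Moreover
$\theta(-x)U=\theta(x+m)U=U\theta(x)$. Hence
\[
\sigma(X)=\sigma(Q)\,\theta(-x)\,UP=\sigma(Q)U\,\theta(x)P=X .
\]
From \eqref{sigma} and \eqref{expand} we conclude that
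\[
X=\frac{X+\sigma(X)}2=\sum_{j,\nu}\frac{b_{j\nu}(x)+b_{j\nu}(-x)}2\,S_{j\nu}.
\]
The coefficients on the right are polynomials in $x^2$, so $X\in\A$.
Proposition \ref{crit} now provides a differential operator $B$, with
coefficients in $\C[z,q(z)^{-1}]$, such that $B\Psi=\theta\Psi$. \qed

\medskip
The equation is not vacuous. Each $\Psi(n,\cdot)$ is nonzero, since the
$p(n,\cdot)$ are linearly independent. As $\theta$ is nonconstant, $B$ has
positive order.

\begin{remark}
The construction of $B$ used three properties of the $f^{(i)}$: they have the
form \eqref{even} with each $g_i$ one of the four sequences $g$, their
determinant $\tau$ never vanishes, and some nonzero polynomial in $L_0$
annihilates them. By \eqref{lower}, the last property holds whenever the
$h_i$ are even polynomials. For such data $Pp$ is an eigenfunction of a
differential operator for all $\alpha,\beta,\e$ satisfying \eqref{cond},
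although it need not satisfy a three term recursion. Polynomial families of
this kind are studied in \cite{DI,DI2}.
\end{remark}

\subsection{An example: the set $\mathcal D^{(1,0)}_{1,0;\e}$}
Let $\alpha=1$, $\beta=0$, $k=1$, $l=0$ and $2\e\notin\Z$. Then $x=n+\e+1$,
$H=(z^2-1)\pz^2+(3z+1)\pz+1$, and
\[
L_0=\frac{x+1}{2x+1}\,T-\frac1{4x^2-1}+\frac{x-1}{2x-1}\,T^{-1}.
\]
The sequences $\varphi_+^{(0)}$ and $\psi_+^{(0)}$ are multiples of $x$ and
$1/x$. Take $f(x)=x+\kappa/x$, with $\kappa$ such that $x^2+\kappa\ne0$ for
all $n\in\Z$. The factors of $L_0-1=QP$ are
\[
P=1-\frac{f(x)}{f(x-1)}\,T^{-1},\qquad
Q=\frac{x+1}{2x+1}\,T-\frac{x-1}{2x-1}\cdot\frac{f(x-1)}{f(x)} .
\]
For $\theta(x)=(x^2+\kappa)\bigl((x-1)^2+\kappa\bigr)$ we have
\[
Q\theta P=(x^2+\kappa)(L_0-1)(x^2+\kappa)-4x^2 .
\]
Indeed, the two sides have the same coefficients of $T^{\pm1}$, and both
annihilate $f$ because $(L_0-1)x^3=4x$. Thus
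$G=(H+\kappa)(z-1)(H+\kappa)-4H$. In terms of the Legendre operator
$E=\pz(z^2-1)\pz$, Proposition \ref{crit} gives
\[
B=G\circ(z-1)^{-1}=E^2+2\kappa E-4\,\pz(z+1)\pz+\kappa(\kappa+1).
\]
Up to the additive constant, this is Krall's fourth order operator \cite{K2}
for a constant weight with a point mass at $z=1$.

\end{document}
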